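\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}

\begin{document}

\title[Permanental roots of invariant ensembles]
{On permanental roots of unitarily invariant random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the correlation functions of permanental polynomials of any
unitarily invariant ensemble through a corner of the matrix. This
contains Fyodorov's formulae for the mean in Unitary Ensembles and for
the correlations in the Gaussian case. We then answer his question
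whether the permanental roots accumulate on the imaginary axis, by a
necessary and sufficient condition on the limiting spectrum. The
condition holds for even potentials $V$ with $V(\sqrt s)$ convex, and
we find the limiting law of the roots. It fails for all potentials
which are not even, and for some arbitrarily small even perturbations
of the Gaussian one. For every symmetric spectrum we determine the
narrowest vertical strip containing the roots.
\end{abstract}

\maketitle

\section{Introduction}

The permanental polynomial of an $N\times N$ matrix $H$ is
\[
p(z)=\Per(z-H),\qquad \Per B=\sum_{\sigma\in S_N}\prod_iB_{i\sigma(i)},
\]
and its zeros $\zeta_1,\dots,\zeta_N$ are the permanental roots. Their
study for random matrices begins with Fyodorov \cite{F}. His main
theorem gives the average $\langle p(z)\rangle$ as a one-fold integral
for the Unitary Ensembles, that is, for Hermitian matrices with density
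proportional to $e^{-N\Tr V(H)}$, where $V$ is a real polynomial of even
degree with positive leading coefficient. In the Gaussian case (GUE) he
represented the higher correlation functions as well, and conjectured a
semicircle law for the roots on the imaginary axis. He asked whether
accumulation near that axis is generic among Hermitian ensembles.

Feng and Yao \cite{FY} proved the conjecture for GUE and GOE, starting
from Fyodorov's two-point function. Koehler and Leung \cite{KL} extended
it to Wigner matrices, showed that all roots approach the axis, and found
the fluctuations. For non-Hermitian matrices with independent entries see
\cite{HS} and references therein. All these works rest on independence of
the entries. For non-Gaussian Unitary Ensembles we know of no result
beyond the mean polynomial.

Our first result gives the higher correlation functions. Write $H_{[n]}$
for the upper left $n\times n$ corner of $H$.

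\begin{thm}\label{dual}
Let $H$ be a random $N\times N$ matrix with finite moments whose law is
invariant under unitary conjugation. For $n,l\le N$ and
$Z=\operatorname{diag}(z_1,\dots,z_n)$,
\[
\Big\langle\prod_{a=1}^n\Per(z_a-H_{[l]})\Big\rangle
=\Big\langle\big[\Per(Z-H_{[n]})\big]^l\Big\rangle .
\]
\end{thm}

{\bf Note.} For $l=N$ the left side is the $n$-point function. The case
$n=1$ gives \cite[Theorem 1.1]{F} on averaging (\ref{mean}) below over
the eigenvalues, and the GUE case is \cite[Theorem 1.2]{F}. A similar
exchange of size and moment for Ginibre matrices and corners of Haar
unitary matrices is due to Nezami \cite{N}.

\medskip
We turn to the roots. Let $H=H_N$ be Hermitian and unitarily invariant.
Assume that, in probability, its empirical spectral measure converges to
a compactly supported measure $\mu$, not a point mass, and its extreme
eigenvalues converge to the endpoints of the convex hull $I$ of
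$\operatorname{supp}\mu$. A Unitary Ensemble has this property whenever
the variational inequality for its equilibrium measure is strict outside
$I$ \cite{AGZ,BG}. By a \emph{loop} we mean a Jordan curve surrounding
$I$. Define
\begin{equation}\label{M}
f_z(w)=2\log\frac{|w-z|}2-\int\log|w-\lambda|\,d\mu(\lambda),\qquad
M(z)=\inf_{\text{loops }\gamma}\ \max_{w\in\gamma}f_z(w).
\end{equation}
Let $\kappa_k$ denote the free cumulants of $\mu$. The answer to
Fyodorov's question is as follows.

\begin{thm}\label{main}
The following are equivalent.
\begin{itemize}
\item[(i)] For every $\epsilon>0$, the expected proportion of roots with
$|\Re\zeta_j|>\epsilon$ tends to zero.
\item[(ii)] $\max_j|\Re\zeta_j|\to0$ in probability.
\item[(iii)] $\mu$ is symmetric about $0$, and $M$ is harmonic off the
imaginary axis.
\end{itemize}
When they hold, $N^{-1}\sum_j\delta_{\zeta_j}$ converges weakly in
probability to the probability measure on the imaginary axis with free
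cumulants $(-1)^{k-1}\kappa_k$.
\end{thm}

This follows from a more precise statement, which also applies when the
roots leave the axis. Put $\Pi(x)=\{\Re z>x\}$ and
\[
x_*=\inf\{x\ge0:\ M\text{ is harmonic in }\Pi(x)\}.
\]

\begin{thm}\label{strip}
{\rm(a)} With probability tending to one the roots lie in a fixed disc.
The sums $N^{-1}\sum_j\zeta_j^k$ converge in probability to the formal
moment sequence with free cumulants $(-1)^{k-1}\kappa_k$.

{\rm(b)} Let $\mu$ be symmetric, let $\epsilon>0$, and let $m_N$ be the
mean of $p$ given the spectrum. Uniformly for $|\Re z|\ge x_*+\epsilon$,
in probability,
\[
p(z)/m_N(z)=1+O(N^{-1/2}),\qquad N^{-1}\log|p(z)|\to M(z).
\]
With probability tending to one there are no roots in this region.

{\rm(c)} If $\mu$ is symmetric and $x_*>0$, then for every $\epsilon>0$
\[
\liminf_{N\to\infty}N^{-1}
\big\langle\#\{j:\Re\zeta_j>x_*-\epsilon\}\big\rangle>0 .
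\]
\end{thm}

\begin{cor}\label{pot}
{\rm(a)} Conditions {\rm(i)--(iii)} hold for every Unitary Ensemble with
$V$ even and $V(\sqrt s)$ convex on $[0,\infty)$.

{\rm(b)} They fail if $V$ is not even. Thus, for a quartic $V$, they hold
if and only if $V$ is even.

{\rm(c)} They imply that $\mu$ is a semicircle law or $\kappa_4<0$. They
fail for the convex potentials $V=x^2/2+\epsilon(x^6-7x^4)$ with small
$\epsilon>0$.
\end{cor}

For example, for $\mu=\frac12(\delta_1+\delta_{-1})$ we have $x_*=0$, and
the roots have the density $\sqrt{8-y^2}/(2\pi(1+y^2))$ at $iy$. If this
density is itself taken for $\mu$, the limiting power sums are those of
$\frac12(\delta_i+\delta_{-i})$, and yet $x_*=\sqrt2$. So the power sums
alone do not locate the roots. When (iii) fails, we do not determine the
density of the roots in the plane.

Section \ref{s2} proves Theorem \ref{dual} and deduces an exact equation
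for the variance. Section \ref{s3} studies $M$. Sections \ref{s4},
\ref{s5} and \ref{s6} prove the three parts of Theorem \ref{strip}, and
Section \ref{s7} proves Theorem \ref{main} and the corollary. Standard
facts on subharmonic functions \cite{R} are used freely.

\section{Correlation functions for invariant ensembles}\label{s2}

\begin{proof}[Proof of Theorem \ref{dual}]
As in \cite[Lemma 2.1]{F}, $\Per B$ is the coefficient of $\prod x_iy_i$
in $e^{y^TBx}$. Let $X,Y$ be $N\times n$ matrices of indeterminates, with
zeros below row $l$. The left side is then the coefficient of
$\prod_{i\le l,\,a\le n}X_{ia}Y_{ia}$ in the formal series
\[
e^{\Tr ZY^TX}\big\langle e^{-\Tr HXY^T}\big\rangle .
\]
Each homogeneous part of $C\mapsto\langle e^{-\Tr HC}\rangle$ is invariant
under conjugation by $U(N)$, hence by $GL(N)$, so it is a polynomial in
the traces $\Tr C^k$. We may therefore replace $XY^T$ by $Y^TX\oplus0$.
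The series becomes
\[
\Big\langle\prod_{i\le l}\exp\sum_{a,b}X_{ia}(Z-H_{[n]})_{ab}Y_{ib}
\Big\rangle ,
\]
and each of the $l$ factors contributes $\Per(Z-H_{[n]})$.
\end{proof}

By conditioning on the spectrum and passing to almost surely convergent
subsequences, it suffices to prove Theorem \ref{strip} for $H=UAU^*$,
with $U$ Haar distributed and $A=A_N$ deterministic. We assume this
through Section \ref{s6}, and $\|\cdot\|_2$ is the norm of $L^2(U(N))$.
Write $z=x+iy$, $D(w)=\det(w-A)$, and $h_n$ for the complete symmetric
functions. The rank-one formula \cite[Lemma 3.1]{F} gives, for all $n\ge0$,
\begin{equation}\label{mean}
m_n(z):=\langle(z-H_{11})^n\rangle
=\frac{h_n(z-A)}{\binom{N+n-1}n}
=\frac{(-1)^n}{2\pi i\binom{N+n-1}n}\oint\frac{(w-z)^{N+n-1}}{D(w)}\,dw .
\end{equation}
Note that $m_n'=nm_{n-1}$. For $n\le N$ this is the mean of
$\Per(z-H_{[n]})$. Let $W_n(z)=\|\Per(z-H_{[n]})-m_n(z)\|_2^2$.

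\begin{lem}
For $1\le n\le N$,
\begin{equation}\label{transport}
\partial_yW_n=ny\,W_{n-1}+n\Big(1-\frac n{N-1}\Big)
\big(y|m_{n-1}|^2-\Im (m_n\overline{m_{n-1}})\big),
\end{equation}
and on the real axis
\begin{equation}\label{real}
W_n(x)\le CN\,2^{-n}\sum_{j=0}^n\binom nj m_{2j}(x)\,m_{2n-2j}(x).
\end{equation}
\end{lem}

\begin{proof}
Let $x_{1,2}=a\pm\rho$ be the eigenvalues of $H_{[2]}$. Given these,
$H_{11}=a+t$, $H_{22}=a-t$ and $|H_{12}|^2=\rho^2-t^2$, with $t$ uniform
on $[-\rho,\rho]$. The Schur expansion of the unitary group integral
\cite[Section 3]{F} and the Jacobi--Trudi identity give
\begin{align*}
(s_1-s_2)\langle e^{s_1H_{11}+s_2H_{22}}\rangle
&=\sum_{j,l\ge0}\frac{(N-1)!\,(N-2)!\,(h_{j-1}h_l-h_jh_{l-1})}
{(N+j-2)!\,(N+l-2)!}\,s_1^js_2^l\\
&=(s_1-s_2)\phi_1\phi_2-\frac{s_1s_2}{N-1}(\phi_1'\phi_2-\phi_1\phi_2'),
\end{align*}
where $h_j=h_j(A)$ and $\phi_i=\langle e^{s_iH_{11}}\rangle$. Integrate
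out $t$ on the left and compare coefficients. For every polynomial $\Phi$
we get
\begin{equation}\label{two}
\Big\langle\frac{\Phi(x_1,x_2)-\Phi(x_2,x_1)}{x_1-x_2}\Big\rangle
=\Big\langle\Big(\partial_1-\partial_2
-\frac{X_1-X_2}{N-1}\partial_1\partial_2\Big)\Phi(X_1,X_2)\Big\rangle ,
\end{equation}
with $X_1,X_2$ independent copies of $H_{11}$.

By Theorem \ref{dual}, $W_n+|m_n|^2=\langle T^n\rangle$, where
\[
T=(x-a)^2+\rho^2+y^2/2-2(t-iy/2)^2 .
\]
We have $\partial_yT=y-\frac i2\partial_tT$, and $T=(z-x_1)(\bar z-x_2)$
at $t=\rho$. Integrate in $t$ and use (\ref{two}) with
$\Phi=(z-x_1)^n(\bar z-x_2)^n$:
\[
\partial_y\langle T^n\rangle=ny\langle T^{n-1}\rangle+nS
-\frac{n^2}{N-1}\big(y|m_{n-1}|^2-S\big),\qquad
S=\Im(m_n\overline{m_{n-1}}).
\]
Subtracting $\partial_y|m_n|^2=2nS$ gives (\ref{transport}). For $y=0$ we
have $|T|\le B:=\frac12\sum_i(x-x_i)^2$. Formula (\ref{two}) with
$\Phi=\frac12(x_1-x_2)B^n$ bounds $\langle B(x_1,x_2)^n\rangle$ by
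$CN\langle B(X_1,X_2)^n\rangle$, which is (\ref{real}).
\end{proof}

\section{The mean polynomial and the function $M$}\label{s3}

Let $G(w)=\int(w-\lambda)^{-1}d\mu(\lambda)$. The critical points of $f_z$
in $\C\setminus I$ are the solutions of
\begin{equation}\label{saddle}
z=w-2/G(w).
\end{equation}
Since $\Im(1/G)\ge\Im w$ in the upper half-plane, $\Im z>0$ forces
$\Im w<0$. A critical point is degenerate exactly when the right side of
(\ref{saddle}) has zero derivative. This happens for at most countably
many $z$.

Call $z$ \emph{regular} if, on some smooth loop $\gamma$, the maximum of
$f_z$ is unique and non-degenerate, and is attained at a critical point
$\omega(z)$ of $f_z$. This property survives small perturbations of the
phase, with a small deformation of $\gamma$. So regular points form an
open set, and for finite $N$ we can pass $\gamma$ through the exact saddle
point of (\ref{mean}). Put
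\[
a_n(w,z)=\binom{N+n-1}n^{-1}\frac{|w-z|^{N+n-1}}{|D(w)|}.
\]
Laplace's method gives, locally uniformly on the regular set,
\begin{equation}\label{laplace}
|m_N(z)|\asymp J(z):=\int_\gamma a_N(w,z)\,|dw|=e^{Nf_z(\omega(z))+o(N)} .
\end{equation}
Every loop gives an upper bound for $|m_N|$, so $M(z)=f_z(\omega(z))$.
Thus $M$ is harmonic on the regular set, with
\[
2\partial_zM=\theta(z):=\frac1{r(z)},\qquad
r(z):=\frac{z-\omega(z)}2=-\frac1{G(\omega(z))}.
\]
Rescaling $w=zw'$ and perturbing the circle $|w'|=1$ shows that, for a
large $R$, all points with $|z|\ge R/2$ are regular. There
$\omega(z)\sim-z$, and (\ref{laplace}) is uniform.

In the rest of this section $\mu$ is symmetric and $I=[-b,b]$. For $z$ in
the open first quadrant let
\[
F_z(w)=\tfrac14(w-z)^2\exp\Big(-\int\log(w-\lambda)\,d\mu(\lambda)\Big),
\]
so that $f_z=\log|F_z|$. Let $O_z$ be the unbounded component of
$\{w\notin I:f_z(w)>M(z)\}$. An \emph{obstacle} is a point of
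$\partial O_z$ which lies in $I$ or is critical for $f_z$. The function
$M$ is locally Lipschitz in the quadrant. Indeed, $f_{z'}-f_z=O(|z'-z|)$
outside a small disc about $z$, and inside that disc both functions are
below $M(z)-1$.

\begin{lem}\label{obst}
There is at least one obstacle. If there is only one, and it is a
non-degenerate critical point, then $z$ is regular. Every obstacle $w_1$
satisfies $\Re w_1\le0$, $\Im w_1\le0$ and
\begin{equation}\label{sub}
M(z')\ge M(z)+\Re\frac{2(z'-z)}{z-w_1}-o(|z'-z|)\qquad(z'\to z).
\end{equation}
\end{lem}

\begin{proof}
For $t>M(z)$ the unbounded component of $\{f_z>t\}$ lies outside some
loop. On it $F_z$ is a proper map whose only pole is a simple one at
infinity. Hence $F_z$ maps $O_z$ conformally onto $\{|\xi|>e^{M(z)}\}$.
The inverse extends continuously to the circle. Otherwise $1/F_z$, which
is bounded near $I$, would tend to a constant along a sequence of arcs
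with diameters bounded below, and would be constant by Koebe's lemma
\cite[Section 9.1]{P}. So every point of $\partial O_z$ is the end of a
\emph{ray}, the preimage of a radial half-line.

If $\partial O_z$ misses $I$, it is a loop on which $f_z=M(z)$. Pushing it
inwards lowers $f_z$ at all non-critical points. By (\ref{M}) there must
therefore be an obstacle. At a non-degenerate critical obstacle, $O_z$
fills just one of the two ascending sectors, because $F_z$ is injective
on $O_z$. We may replace this corner by the path of steepest descent,
which proves the second assertion.

For any obstacle $w_1$ there is a path from infinity to $I$ on which
$f_z\ge M(z)$, and on which $f_z-M(z)$ is bounded away from zero outside
each neighbourhood of $w_1$. If $w_1\in I$, take its ray. If $w_1$ is
critical, continue its ray by another lift of the same half-line, starting
at $w_1$. By injectivity this lift is disjoint from $O_z$. So it is
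bounded, and it tends to $I$. Every loop meets the path, and (\ref{sub})
follows.

Finally, the folding $w\mapsto-|\Re w|-i|\Im w|$ does not decrease $f_z$.
If it moved $w_1$, then $f_z$ would have infimum greater than $M(z)$ on
the folded path, which is impossible.
\end{proof}

\begin{lem}\label{struct}
{\rm(a)} All points of $\Pi(x_*)$ are regular. There $\Re\omega\le0$;
moreover $\Im\omega<0$ for $y>0$, and $\omega<-b$ for $y=0$.

{\rm(b)} Suppose that $x_*>0$, and that $\omega$ continues holomorphically
to a larger half-plane, with values outside $I$. Put
$M_0(z)=f_z(\omega(z))$. Then there is $z_0=x_*+iy_0$, with $y_0>0$, such
that $f_{z_0}$ has a critical point $w_1\ne\omega(z_0)$ with
$\Re w_1\le0$. Also, $z_0$ is a limit of regular points $z_1$ with
$M(z_1)>M_0(z_1)$. Their loops can be chosen in a fixed compact subset of
$\C\setminus I$, and so that $f_{z_1}\le M(z_1)-c_1$ on the part where
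$\Im w>-\eta$. Here $c_1,\eta>0$ do not depend on $z_1$.
\end{lem}

\begin{proof}
First, a real $x>0$ for which $f_x$ has a critical point $\omega<-b$ is
regular. Indeed, on the circle $|w-x|=x-\omega$ the function
$\int\log|w-\lambda|\,d\mu$ is concave in $\Re w$, and by symmetry it is
smaller at the leftmost point than at the rightmost one.

(a) For $z\in\Pi(x_*)$ with $y>0$, (\ref{sub}) shows that the only
obstacle is $\omega=z-1/\partial_zM$. This function is holomorphic, also
across the real axis, since obstacles are locally bounded. By the open
mapping theorem $\Im\omega<0$ for $y>0$. So $\omega$ solves
(\ref{saddle}), and differentiating that identity shows that it is
non-degenerate. On the real axis $\omega$ is real and $\omega'<0$. If
$\omega(x)=-b$, then $G(w)=2/(w-\omega^{-1}(w))$ would be holomorphic near
$-b$ and real for real $w$, although $-b\in\operatorname{supp}\mu$. Hence
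$\omega(x)<-b$.

(b) By the definition of $x_*$, some point $z_0$ on the line $x=x_*$ is
not regular. It is not real, so we may take $y_0>0$. Let $w_1$ be an
obstacle for $z_0$, and put $\theta_1=2/(z_0-w_1)$, $\theta_0=\theta(z_0)$.
Since $M=M_0$ to the right of the line, (\ref{sub}) shows that
$\theta_0-\theta_1$ is real and nonnegative.

The inequality $\Im\omega(z_0)<0$ reads
$y_0|\theta_0|^2+2\Im\theta_0<0$. If $w_1\in[-b,0]$, then
$y_0|\theta_1|^2+2\Im\theta_1=0$ and $\Re\theta_1>0$. This gives
$|\theta_0|\ge|\theta_1|$, a contradiction. So $\partial O_{z_0}$ misses
$I$. The critical point $\omega(z_0)$ is non-degenerate and $z_0$ is not
regular, so some critical obstacle $w_1$ differs from $\omega(z_0)$. For
it $\theta_0-\theta_1>0$, and (\ref{sub}) gives $M>M_0$ at $z_0-\epsilon$
for all small $\epsilon>0$.

For $z$ near $z_0$, the set $\partial O_z$ stays at a fixed distance from
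$I$. Otherwise, as $z\to z_0$, a ray would cross $\partial O_{z_0}$, where
$f_z=M(z)+o(1)$, and then travel a fixed distance while $F_z$ changes by
$o(1)$. This would make $F_{z_0}$ constant. Almost every $z$ is a point of
differentiability of $M$, and so has a unique obstacle by (\ref{sub}).
Hence almost every $z$ near $z_0$ is regular, with a loop close to
$\partial O_z$. We choose $z_1$ among these points in the open set
$\{M>M_0\}$. The loops lie in the interior of a fixed compact subset of
$\C\setminus I$. For small $\eta$, $|\nabla f_z|$ is bounded below on the
part of this set where $\Im w\ge-2\eta$. Lowering the loops there by the
gradient flow, for a fixed short time, gives the last assertion.
\end{proof}

\section{Expansion of the permanental polynomial in harmonics}\label{s4}

For $d\ge2$ and under conjugation by $U(d)$, the operators on
$\Sym^j\C^d$ split into inequivalent irreducible representations
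$\mathcal H_0,\dots,\mathcal H_j$. We realize $\mathcal H_k$ as the span of
the operators $(uv^*)^{\otimes k}$ with $u,v$ orthonormal, equipped with
the Hilbert--Schmidt norm. This classical decomposition is used in
\cite{MTM} to compute second moments in boson sampling; see also
\cite{KKZO}.

For orthonormal $u,v$ and a standard complex Gaussian vector $g$ put
\begin{equation}\label{T}
T_{j,k}(B;u,v)=[s^j]\frac{(v^*(1-sB)^{-1}u)^k}{\det(1-sB)}
=\frac{\langle(g^*Bg)^j(g^*uv^*g)^k\rangle}{j!\,k!}.
\end{equation}
By the second expression,
$T_{j,k}=\Tr[\mathbf T_{j,k}(B)(uv^*)^{\otimes k}]$, where
$\mathbf T_{j,k}(B)\in\mathcal H_k$ depends linearly and equivariantly on
$\Sym^jB$. By the first,
\begin{equation}\label{test}
\mathbf T_{j,k}(1+s\,uv^*)=\binom{d+j+k-1}{j-k}s^k(uv^*)^{\otimes k}.
\end{equation}
So for $k\le j$, $\mathbf T_{j,k}(B)$ is a fixed nonzero multiple of the
$\mathcal H_k$-component of $\Sym^jB$.

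Now take $d=j=N$. The permanent is a matrix entry of $\Sym^NB$. Hence
\[
\Per B=\sum_k\binom{2N+k-1}{N-k}^{-1}\ell_k(\mathbf T_{N,k}(B))
\]
for some linear functionals $\ell_k$ on $\mathcal H_k$. Taking
$B=1+s\,uv^*$ identifies them:
\begin{equation}\label{ell}
\ell_k\big((uv^*)^{\otimes k}\big)=k!\,e_k(u_1\bar v_1,\dots,u_N\bar v_N),
\end{equation}
where $e_k$ is the elementary symmetric function. Extend $\ell_k$ by zero
on the orthogonal complement of $\mathcal H_k$, and put
$Y_k(B)=\ell_k(\Sym^k(UBU^*))$. The substitution $s=1/(z-w)$ in (\ref{T})
gives the orthogonal expansion $p=\sum_{k=0}^Np_k$, with $p_0=m_N$ and
\begin{equation}\label{pk}
p_k(z)=\frac{(-1)^N}{2\pi i\binom{2N+k-1}{N-k}}
\oint\frac{(w-z)^{2N+k-1}}{D(w)}\,Y_k\big((w-A)^{-1}\big)\,dw .
\end{equation}

\begin{lem}\label{Y}
We have $Y_1=0$, $Y_k(B+c)=Y_k(B)$ for scalar $c$, and
\[
\|Y_k(B)\|_2\le(C\|B\|)^k(k/N)^{k/4}.
\]
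\end{lem}

\begin{proof}
The numbers $t_i=u_i\bar v_i$ sum to zero, so
$\prod(1+st_i)=\prod(1+st_i)e^{-st_i}$. Consequently
\[
k!\,e_k(t)=(-1)^k\sum_{|\nu|=k}\Big(\prod_i(1-\nu_i)\Big)
\frac{k!}{\nu!}\,t^\nu .
\]
The numbers $k!\,t^\nu/\nu!$ are the diagonal entries of
$(uv^*)^{\otimes k}$ in the orthonormal monomial basis. Thus
\[
\|\ell_k\|^2\le[s^k]\Big(\sum_{j\ge0}(j-1)^2s^j\Big)^N .
\]
The right side vanishes for $k=1$. Evaluating the series at
$s=\frac12\sqrt{k/N}$ bounds it by $(CN/k)^{k/2}$. By Schur orthogonality,
$\|Y_k(B)\|_2^2=\|\ell_k\|^2\langle|v^*Bu|^{2k}\rangle$ for a uniform
orthonormal pair $u,v$. The last average is at most
$\|B\|^{2k}k!/(N-1)^k$. Finally, $Y_k(B)$ is determined by the function
$(u,v)\mapsto(v^*Bu)^k$, which is unchanged by adding a scalar to $B$.
\end{proof}

We have $\binom{2N+k-1}{N-k}\ge C^{-k}\binom{2N-1}N$. So (\ref{laplace})
and (\ref{pk}) give, locally uniformly on the regular set,
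\begin{equation}\label{low}
\|p_k(z)\|_2\le C\,K^k(k/N)^{k/4}|m_N(z)|.
\end{equation}
For large $z$ the matrix $(w-z)((w-A)^{-1}-w^{-1})$ is $O(1/|z|)$ on the
loop. After increasing $R$ we may therefore take $K=1/2$ for $|z|\ge R/2$.

\begin{proof}[Proof of Theorem \ref{strip}(a)]
By (\ref{low}), $\|p/m_N-1\|_2=O(N^{-1/2})$ for $|z|\ge R/2$. Cauchy's
formula makes the convergence $p/m_N\to1$ uniform on $|z|\ge R$. There
are thus no roots there, and $p'/(Np)\to\theta$. Let
$\mathcal R(s)=\sum\kappa_ks^{k-1}$, so that $G^{-1}(s)=1/s+\mathcal R(s)$.
Since $G(\omega)=-\theta$,
\begin{equation}\label{R}
z=\omega+2/\theta=1/\theta+\mathcal R(-\theta),
\end{equation}
which identifies the cumulants.
\end{proof}

{\bf Note.} In this proof the convergence of the extreme eigenvalues can
be replaced by boundedness of $\|H\|$.

\section{Absence of roots outside the strip}\label{s5}

Here and in Section \ref{s6}, $\mu$ is symmetric and
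$\Omega=\Pi(x_*)\cup\{|z|>R\}$.

\begin{prop}\label{var}
Locally uniformly in $\Pi(x_*)$, and uniformly in $n\le N$,
\begin{equation}\label{subexp}
W_n\le e^{o(N)}|m_n|^2 .
\end{equation}
For every compact subset of $\Omega$ and every $\alpha>0$ there are
$c,C>0$ such that on this set, for large $N$,
\begin{equation}\label{high}
\Big\|\sum_{k>\alpha N}p_k\Big\|_2\le e^{-cN}|m_N|,\qquad
\|p-m_N\|_2\le CN^{-1/2}|m_N| .
\end{equation}
\end{prop}

Theorem \ref{strip}(b) follows from this by (\ref{laplace}) and Cauchy's
formula, applied to both $H$ and $-H$.

\begin{proof}
\emph{Ratios of consecutive means.} Fix $x'>x_*$. For large $N$ the zeros
of $m_N$ lie in $\{|z|\le R,\ x\le x'\}$, by (\ref{laplace}) and Lemma
\ref{struct}(a). By the Gauss--Lucas theorem so do those of every $m_n$
with $n\le N$. Hence in $\Pi(x')$ the ratios $r_n=m_n/m_{n-1}=nm_n/m_n'$
have positive real part, and $r_n^{\pm1}$ are locally bounded.

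Let $n/N\to\tau\in(0,1]$. For large real $z$, Laplace's method on a circle
centred at $z$ gives $r_n\to-\tau/G(w)$, where $z=w-(1+\tau)/G(w)$. By
Vitali's theorem and analytic continuation, $r_n\to\varrho_\tau$
throughout $\Pi(x_*)$, and
\begin{equation}\label{char}
\varrho_\tau(z)=\tau\,r(\xi),\qquad
\xi=z+\frac{1-\tau}\tau\varrho_\tau(z),\qquad
r(\xi)-\xi=\varrho_\tau(z)-z .
\end{equation}
This is the usual flow under repeated differentiation, cf.\ \cite{HK}.
For $\tau=0$ the limit is $\varrho_0(z)=z$. Indeed, for large real $z$ the
ratio $r_n$ increases with $n$, while $r_1\to z$, and $\varrho_\tau\to z$
as $\tau\to0$.

Consider in the quadrant $x\ge x'$, $y\ge0$ the harmonic function
\begin{equation}\label{pick}
\Im[r(r-z+x')]=(2\Im r-y)\Re r-(x-x')\Im r .
\end{equation}
It is $O(|z|)$, and by Lemma \ref{struct}(a) it is nonnegative on the
boundary. By the Phragm\'en--Lindel\"of principle it is nonnegative
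throughout. The map $z\mapsto\xi$ sends this quadrant into itself, since
$\Re\varrho_\tau>0$ and a real $\xi$ forces a real $z$. By (\ref{char}),
the expression (\ref{pick}) stays nonnegative with $\varrho_\tau$ in place
of $r$, and $\Im\varrho_\tau\ge0$. It follows first that
$2\Im\varrho_\tau\ge y$, and then that
\[
\frac{2\Im\varrho_\tau}y\ge1+\frac{x-x'}{2\Re\varrho_\tau}.
\]
All these functions are real on the real axis, and their derivatives
converge too. So on compact subsets of $\Pi(x_*)$, for large $N$,
\begin{equation}\label{margin}
2\Im r_n\ge y\quad(y\ge0),\qquad r_n'(x)\ge\tfrac12,\qquad 1\le n\le N .
\end{equation}

\emph{The real axis.} For $1\le\tau\le2$ set
$\varrho_\tau(x)=2\tau r(x)/(1+\tau)$, and let
$\Psi(\tau)=\int_0^\tau\log\varrho_s(x)\,ds$. Then
$m_l(x)=e^{N\Psi(l/N)+o(N)}$ for $l\le N$. For $N\le l\le2N$ this remains
an upper bound, as we see by estimating (\ref{mean}) on the circle
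$|w-x|=2r(x)$ used in Lemma \ref{struct}. By (\ref{margin}),
\[
\frac{r_n}{r_{n-1}}=\frac{n-r_n'}{n-1}\le\frac{n-1/2}{n-1}.
\]
So $\varrho_\tau^2/\tau$ is nonincreasing on $(0,1]$, as it plainly is on
$[1,2]$. Thus $\Psi(\tau)-\frac\tau2\log\tau$ is concave on $[0,2]$. By
Stirling's formula,
$2^{-n}\binom njm_{2j}m_{2n-2j}\le e^{2N\Psi(n/N)+o(N)}$, and (\ref{real})
gives (\ref{subexp}) for $y=0$.

\emph{Off the real axis.} By (\ref{transport}), $U_n=W_n/|m_n|^2$ satisfies
\[
\partial_yU_n=\frac n{|r_n|^2}\big(yU_{n-1}-2(\Im r_n)U_n\big)+O(N),
\qquad U_0=0.
\]
Induction on $n$, using (\ref{margin}), gives
$U_n(x+iy)\le\max_lU_l(x)+CNy$ for $y\ge0$. This proves (\ref{subexp}).

The function $N^{-1}\log\|\sum_{k>\alpha N}p_k/m_N\|_2$ is subharmonic. It
is locally at most $o(1)$ in $\Omega$, and by (\ref{low}) it is below a
negative constant for $|z|>R$. The two-constants theorem gives the first
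bound in (\ref{high}). For small $\alpha$, the bounds (\ref{low}) sum over
$2\le k\le\alpha N$ to $O(N^{-1/2})|m_N|$. This gives the second.
\end{proof}

\section{Roots near the boundary of the strip}\label{s6}

We prove Theorem \ref{strip}(c) by contradiction. Suppose that
$0<x_-<x_*$ and that, along a subsequence, the expected number of roots in
$\Pi(x_-)$ is $o(N)$. Any limiting distribution of the roots then lives
outside the connected set $\Omega_-=\Pi(x_-)\cup\{|z|>R\}$. Its logarithmic
potential is a harmonic continuation $M_0$ of $M|_\Omega$ to $\Omega_-$.
By the principle of descent, locally uniformly in $\Omega_-$ and in
probability,
\begin{equation}\label{hyp}
N^{-1}\log|p(z)|\le M_0(z)+o(1).
\end{equation}
The Cauchy transform $\theta=2\partial_zM_0$ has positive real part in
$\Pi(x_-)$. So $\omega=z-2/\theta$ continues holomorphically to that
half-plane. There are two cases.

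\subsection{The saddle point reaches the spectrum}
Suppose that $\omega(z_0)=\lambda\in I$ for some $z_0$ with $\Re z_0=x_*$.
We shall extract from $p$ a polynomial whose growth violates the maximum
principle at $z_0$.

\emph{A test function.} In a lower half-disc about $\lambda$ we have
$G(w)=2/(w-\omega^{-1}(w))$, for a branch of $\omega^{-1}$ given by a
Puiseux series. So near $\lambda$ the measure $\mu$ has a bounded density,
real-analytic on each side. If it vanished on both sides, $z_0$ would be
real. Then $\lambda=-b$, which is absurd since $-b$ is in the support.
Thus $\lambda$ belongs to a nondegenerate closed interval
$E\subset\operatorname{supp}\mu$.

Let $\phi$ map the complement of $E$ in the Riemann sphere conformally onto
the unit disc, with $\phi(\infty)=0$. Rotate it so that
$\phi(\omega(z))\to1$ along some sequence $z\to z_0$ in $\Pi(x_*)$. For
small $\alpha>0$ put
\[
\psi=\frac{2+\phi}3,\qquad L=\lceil\alpha^{-1/2}\rceil,\qquad
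k=2\lfloor\alpha N/2\rfloor,\qquad\chi_0=c_0\phi^2\psi^L .
\]
For a small $c_0$ depending only on $E$, the function $\chi_0$ is the
Cauchy transform of a complex measure on $E$ with total mass $0$ and
variation less than $1$. Discretize this measure at eigenvalues of $A$.
For large $N$ we obtain $\chi(w)=\sum c_j/(w-\lambda_j)$, with a number of
terms depending only on $\alpha$, such that
\[
\sum c_j=0,\qquad\sum|c_j|\le1,\qquad
|\chi/\chi_0-1|\le\tfrac12\quad\text{for }
\operatorname{dist}(w,E)\ge\alpha .
\]
Write $c_j=u_j\bar v_j$ with $|u_j|=|v_j|$, and use two further
eigenvectors to make $u$ and $v$ unit vectors. Then
$\chi(w)=v^*(w-A)^{-1}u$, where $u,v$ are orthonormal and lie in an
$A$-invariant subspace $\mathcal V$ of dimension $d=d(\alpha)$. Let
$\Lambda=A|_{\mathcal V}$.

Let $U(d)$ act on $\mathcal V$, and trivially on $\mathcal V^\perp$. Let
$\Sigma=(vu^*)^{\otimes k}$, a unit vector in its representation
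$\mathcal H_k$. The formula
\[
(\mathcal PF)(U)=\dim\mathcal H_k\int_{U(d)}F(US)\,
\overline{(S\cdot\Sigma,\Sigma)}\,dS
\]
defines an orthogonal projection in $L^2(U(N))$. For an operator $g$ on
$\mathcal V$, the same integral projects $\Sym^jg$ onto its single copy of
$\Sigma$ if $j\ge k$, and annihilates it if $j<k$. We prove three estimates
for the polynomial $q(z)=\mathcal P\,p(z)$.

\emph{An upper bound in $\Omega_-$.} For most $U$, (\ref{hyp}) holds on a
given compact set with $US$ in place of $U$, for all $S$ outside a set of
measure $o(1)$. The Remez inequality \cite{E} says that a trigonometric
polynomial of degree $n$, bounded by $1$ outside a set of measure
$s\le\pi/2$, is bounded everywhere by $e^{Cns}$. Now $p$ has degree at most
$2N$ in $S,\bar S$, and $d$ is fixed. Applying the inequality in each Euler
angle of $U(d)$ extends (\ref{hyp}) to all $S$. Since
$\dim\mathcal H_k\le N^{2d}$, we get, locally uniformly and in probability,
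\begin{equation}\label{q1}
|q(z)|\le e^{NM_0(z)+o(N)},\qquad z\in\Omega_- .
\end{equation}

\emph{An upper bound in $\Omega$.} We claim that, given $\epsilon>0$ and a
compact subset of $\Omega$, for small $\alpha$ and then large $N$ we have
on this set
\begin{equation}\label{q2}
\|q(z)\|_2\le|m_N(z)|\,\big(|\psi(\omega(z))|+\epsilon\big)^{kL}.
\end{equation}
Take a small $\eta$ such that the loops stay at distance $3\eta$ from $I$.
On a loop write $(w-A)^{-1}=B\oplus g$, with $g=(w-\Lambda)^{-1}$. Since
$v^*(1-sg)^{-1}u=s\chi(w-s)$, (\ref{T}) gives
\[
|T_{j,k}(g;u,v)|\le2^d\eta^{-j}\chi_*(w)^k,\qquad
\chi_*(w)=\max_{|s|\le\eta}|\chi(w-s)| .
\]
Let $Y_{l,j}(g)$ be the part of $Y_l(B\oplus g)$ of degree $j$ in $g$. It
is linear in $\Sym^jg$. So $\mathcal PY_{l,j}(g)$ vanishes for $j<k$, and
otherwise
\[
\mathcal PY_{l,j}(g)=\frac{T_{j,k}(g;u,v)}{T_{j,k}(g_0;u,v)}\,
\mathcal PY_{l,j}(g_0),\qquad g_0=1+vu^* .
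\]
The denominator is at least $1$ by (\ref{test}). Also
$\|Y_{l,j}(g_0)\|_2\le\max_{|s|=1}\|Y_l(B\oplus sg_0)\|_2$. Lemma \ref{Y}
now gives
\[
\big\|\mathcal PY_l((w-A)^{-1})\big\|_2
\le2^dC_\eta^{\,l}(l/N)^{l/4}\chi_*(w)^k .
\]
Insert this in (\ref{pk}) for $l\le\alpha_1N$, where $\alpha_1$ is small in
terms of $\eta$ and does not depend on $\alpha$. Use (\ref{high}) for
$l>\alpha_1N$. This gives
\[
\|q(z)\|_2\le C2^d\int_\gamma a_N(w,z)\chi_*(w)^k|dw|+e^{-cN}|m_N(z)| .
\]
Outside the $\eta$-neighbourhood of $\omega(z)$ the integral is at most
$2^ke^{-cN}|m_N|$. Here $c$ does not depend on $\alpha$, whereas
$|\psi|\ge1/3$ and $kL\le2\sqrt\alpha\,N$. So these exponentially small
terms are negligible for small $\alpha$. Continuity of $\psi$ gives
(\ref{q2}), if $\eta$ was chosen small in terms of $\epsilon$.

\emph{The leading coefficient.} The coefficient of $z^{N-j}$ in $p$ is
$(-1)^j$ times the sum of the principal $j\times j$ permanents of $H$. This
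is a linear function of $\Sym^jH$, and by (\ref{ell}) the sum agrees with
$\ell_j$ on $\mathcal H_j$. Therefore
\[
q(z)=(v^*\Lambda u)^k\,k!\,e_k(t)\,z^{N-k}+\text{lower powers},\qquad
t_i=(Uv)_i\overline{(Uu)_i}.
\]
Here $|v^*\Lambda u|=\lim_{w\to\infty}|w^2\chi(w)|\ge c(2/3)^L$.

Multiply $U$ on the left by independent Haar elements of $U(2)$ acting on
the coordinates $(2i-1,2i)$, $i\le k/2$. This preserves the law of $U$ and
fixes each sum $t_{2i-1}+t_{2i}$. Given these sums, $e_k(t)$ is affine in
each product $\pi_i=t_{2i-1}t_{2i}$, and the coefficient of $\prod\pi_i$ is
$1$. Let $u_{(i)},v_{(i)}\in\C^2$ be the $i$th blocks of $Uu,Uv$. Then
$t_{2i-1}-t_{2i}=\mathbf n\cdot\mathbf c$, with $\mathbf n$ uniform on the
two-sphere, $\mathbf c\in\C^3$ and $|\mathbf c|\ge|u_{(i)}||v_{(i)}|$. The
real and imaginary parts of $\mathbf n\cdot\mathbf c$ are each uniform on
an interval. Factoring $\pi_i-a$ into linear factors in
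$\mathbf n\cdot\mathbf c$, we find that for every $a\in\C$ the average of
$\log|\pi_i-a|$ is at least $2\log(|u_{(i)}||v_{(i)}|)-C$. Averaging over
the blocks one at a time, and then over $U$, gives
\[
\langle\log|e_k(t)|\rangle\ge-k\log N-Ck .
\]
Also $k!|e_k(t)|\le(\sum|t_i|)^k\le1$. By Markov's inequality, with
probability at least $1/2$,
\begin{equation}\label{q3}
\lim_{z\to\infty}|z^{k-N}q(z)|\ge(2/3)^{kL}(c\alpha)^{2k}.
\end{equation}

\emph{The contradiction.} By Cauchy's formula and Markov's inequality,
(\ref{q2}) also gives locally uniform bounds in probability. Let
$\alpha\to0$ slowly enough with $N$, and choose for each $N$ a matrix $U$
for which all three estimates hold. The functions
\[
h_N(z)=\frac1{kL}\big(\log|z^kq(z)|-NM_0(z)\big)
\]
are subharmonic in $\Omega_-\cup\{\infty\}$. By (\ref{q1}) and (\ref{q3}),
a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function
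$h\le0$ with $h(\infty)\ge\log\frac23$. By (\ref{q2}),
$h\le\log|\psi\circ\omega|$ in $\Omega\cup\{\infty\}$. This majorant is
harmonic and equals $\log\frac23$ at infinity, so it coincides with $h$
there. Upper semicontinuity now gives $h(z_0)=0$. This is an interior
maximum, so $h\equiv0$, contradicting $h(\infty)=\log\frac23$.

\subsection{A second saddle point takes over}
In the remaining case $\omega$ omits $I$ in a half-plane larger than
$\Pi(x_*)$. Take $z_0,z_1,c_1,\eta$ from Lemma \ref{struct}(b). Put
$\omega_0=\omega(z_0)$, and decrease $\eta$ so that $\Im\omega_0<-\eta$. We
show that, for a fixed $z_1$ close enough to $z_0$,
\begin{equation}\label{PZ}
W_N(z_1)=O(|m_N(z_1)|^2).
\end{equation}
By the Paley--Zygmund inequality, $|p(z_1)|\ge\frac12|m_N(z_1)|$ then has
probability bounded below. Since $M(z_1)>M_0(z_1)$, this contradicts
(\ref{hyp}) and (\ref{laplace}).

We choose first a small $\delta$, then $z_1$, and then take $N$ large. Put
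$y_1=\Im z_1$. We work on the line $\Re z=\Re z_1$, in the box
\[
\lfloor(1-\delta)N\rfloor\le n\le N,\qquad y_1-\delta\le y\le y_1 .
\]
In this box we have the preliminary bound
\begin{equation}\label{prior}
W_n(z)\le a_n(\omega_0,z)^2e^{C\delta^2N}.
\end{equation}
To see it, let first $z\in\Pi(x_*)$, $|z-z_0|\le3\delta$ and
$\tau\ge1-\delta$. As $r(\xi)-\xi$ is bounded on $\Pi(x_*)$, (\ref{char})
gives $\varrho_\tau(z)=r(z_0)+O(\delta)$. Also
$a_n/a_{n-1}=|r(z_0)|+O(\delta)$ at $w=\omega_0$, and
$M(z)=f_z(\omega_0)+O(\delta^2)$. So (\ref{subexp}) gives (\ref{prior}) on
compact subsets of this open half-disc. The functions
$N^{-1}\log(W_n/a_n^2)$ are subharmonic and uniformly bounded above on the
whole disc. The two-constants theorem extends the bound, with a larger
$C$, to the box, once $z_1$ is close enough to $z_0$.

Next we construct supersolutions of (\ref{transport}). For $\Im w\le-\eta$
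and small $\delta$,
\begin{equation}\label{super}
\frac{\partial_y\,a_n(w,z)^2}{ny\,a_{n-1}(w,z)^2}
=\frac{2n}{N+n-1}\cdot\frac{y-\Im w}y\ge1+2c
\end{equation}
in the box, with $c>0$ independent of $\delta$. Let $\gamma'$ be the part
of the loop of $z_1$ where $\Im w\le-\eta$. Define
\begin{gather*}
Q_n(y)=J(z_1)\int_{\gamma'}\frac{a_n(w,z)^2}{a_N(w,z_1)}\,|dw|,\\
E_n(y)=a_n(\omega_0,z)^2
\exp\big\{2\beta(N-n)+2\beta N(y_1-y)-\beta\delta N\big\}.
\end{gather*}
For a small $\beta>0$ independent of $\delta$, (\ref{super}) shows that
$S_n=Q_n+E_n$ satisfies
\[
S_n'\ge(1+c)\,ny\,S_{n-1}.
\]
On the rest of the loop $a_n^2\le e^{N(2M(z_0)-c_1)}$, while
$E_n\ge e^{N(2M(z_0)-C\delta)}$. So (\ref{mean}) and the Cauchy--Schwarz
inequality bound the last term of (\ref{transport}) by $CNS_{n-1}$. On the
sides $n=\lfloor(1-\delta)N\rfloor$ and $y=y_1-\delta$ of the box,
(\ref{prior}) gives $W_n\le E_n$ as soon as $C\delta<\beta$. Integrating
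(\ref{transport}) and using induction on $n$, we get $W_n\le C'S_n$
throughout the box, for a large constant $C'$.

Finally, $Q_N(y_1)\le J(z_1)^2=O(|m_N(z_1)|^2)$. The term
$E_N(y_1)=e^{-\beta\delta N}a_N(\omega_0,z_1)^2$ is exponentially smaller
than $|m_N(z_1)|^2$ if $z_1$ is close to $z_0$. This proves (\ref{PZ}), and
with it Theorem \ref{strip}. \qed

\section{The criterion and its application to Unitary Ensembles}\label{s7}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (ii) implies (i). Theorem \ref{strip}(b) shows that (iii) implies
(ii). Assume (i). The power sums of the roots are real, and for odd $k$ we
have $\Re\zeta^k=O(|\Re\zeta|)$ on bounded sets. So the odd limits in
Theorem \ref{strip}(a) vanish. Hence the odd cumulants vanish and $\mu$ is
symmetric. Theorem \ref{strip}(c) gives $x_*=0$, which by symmetry is
(iii). The last assertion follows from Theorem \ref{strip}(a), since a
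measure on a segment is determined by its moments.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pot}]
We use the standard properties of the equilibrium measure \cite{AGZ,BG}.
The function $V(\lambda)-2\int\log|\lambda-t|\,d\mu(t)$ is minimal at every
point of the support, and
\begin{equation}\label{loop}
G^2-V'G+P=0,\qquad P(w)=\int\frac{V'(w)-V'(t)}{w-t}\,d\mu(t).
\end{equation}
In particular $G$ has continuous boundary values, with $\Re G=V'/2$ and
$|G|^2=P$ on the support.

(a) In the variable $s=\lambda^2$ the function above is
$V(\sqrt s)-\int\log|s-t^2|\,d\mu(t)$, which is strictly convex off the
support. So the support is $\{a\le|\lambda|\le b\}$ for some $a\ge0$, and
the variational inequality is strict outside $I$. Write
$V'(\lambda)=\lambda g(\lambda^2)$, with $g$ nondecreasing on $[0,\infty)$.
By symmetry,
\[
P(\lambda)=g(\lambda^2)+\Delta(\lambda),\qquad
\Delta(\lambda)=\int t^2\,\frac{g(\lambda^2)-g(t^2)}{\lambda^2-t^2}
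\,d\mu(t)\ge0 .
\]
At a point $\lambda>0$ of the support we have $P>0$. Otherwise
$g(\lambda^2)=\Delta(\lambda)=0$, which forces $g\equiv0$.

Let $Z(w)=2/G(w)-w$ on $\Pi(0)\setminus(0,b]$. On the support its boundary
values satisfy
\[
\Re Z=V'/P-\lambda=-\lambda\Delta/P\le0 .
\]
On $(0,a)$ we have $G<0$, so $Z<0$, and on the imaginary axis $\Re Z=0$.
The function $Z$ is algebraic and $Z(i\eta)=O(1/\eta)$, so $Z=O(1/|w|)$ at
the origin. The Phragm\'en--Lindel\"of principle in each quadrant gives
$\limsup\Re Z\le0$ there too. Since $Z\sim w$ at infinity, $Z$ is a proper
map of $\{\Re Z>0\}$ onto $\Pi(0)$. Its degree is one, because a large
positive value has a single preimage.

Equation (\ref{saddle}) reads $z=Z(-w)$. So for every $z\in\Pi(0)$ it has
exactly one solution with $\Re w\le0$, and this solution continues $\omega$
with values outside $I$. Lemma \ref{struct}(b) shows that $x_*=0$.

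(b) If $\mu$ is symmetric, then $V'=2\Re G$ is odd on the support, so $V$
is even. If $\mu$ is not symmetric, (i) fails by the proof of Theorem
\ref{main} and the Note in Section \ref{s4}.

(c) If $x_*=0$, letting $x'\to0$ in (\ref{pick}) gives $\Im[r(r-z)]\ge0$ in
the first quadrant. By (\ref{R}),
\[
r(r-z)=\sum_{j\ge1}\kappa_{2j}\theta^{2j-2},\qquad\theta\sim1/z .
\]
So the first nonzero $\kappa_{2j}$ with $j\ge2$, if there is one, must be
$\kappa_4$, and it must be negative. For the stated potential let $\mu_k$
denote the moments. Then (\ref{loop}) gives
\[
\mu_2+\epsilon(6\mu_6-28\mu_4)=1,\qquad
\mu_4+\epsilon(6\mu_8-28\mu_6)=2\mu_2 .
\]
As $\epsilon\to0$, $(\mu_4,\mu_6,\mu_8)\to(2,5,14)$. Hence
$\kappa_4=\mu_4-2\mu_2^2=4\epsilon+o(\epsilon)>0$.
\end{proof}

{\bf Note.} In the first example of the Introduction $Z=w-2/w$, and the
argument of (a) gives $x_*=0$. The density is read off from
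$\theta=4/(3z+\sqrt{z^2+8})$. In the second, $G=4/(3w+\sqrt{w^2-8})$, and
(\ref{saddle}) has the single solution $\omega=-z-2/z$ for $|z|>\sqrt2$. It
reaches $I$ when $|z|=\sqrt2$, so Lemma \ref{struct} gives $x_*=\sqrt2$.

\end{document}
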